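\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{pop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\hol}{\mathfrak h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Rank rigidity for non-positively curved spacetimes]{Rank rigidity and splitting for non-positively curved spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complete spacetime with non-positive timelike curvature and a non-empty open set of nonwandering timelike geodesics is covered by a product or by a spacetime with a parallel null vector field. The proof rests on two further results. The first is a Lorentzian version of the rank rigidity theorem of Ballmann and Burns--Spatzier. The second states that a single nonwandering timelike geodesic of rank one forces timelike incompleteness.
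\bigskip

\noindent
\emph{Keywords:} Lorentzian geometry, splitting theorems, rank rigidity, curvature bounds, holonomy, closed timelike geodesics
\medskip

\noindent
\emph{MSC2020:} 53C50, 53C24, 53C29, 53C22
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Under a lower curvature bound, one line is enough to split a space. This is the content of the theorem of Cheeger--Gromoll \cite{CG71} and of its Lorentzian counterparts \cite{BEMG85,Esc88}. Under an upper bound a line gives no such information, as de Sitter space shows. Barton, Beran, Che, Gieger, R\"ohrig and Rott \cite{BBCGRR} proved that a Lorentzian pre-length space of globally non-positive timelike curvature is a product $\prescript{-}{}{\R}\times S$, with $S$ a $\mathrm{CAT}(0)$ space, if it is covered by parallel timelike lines. This raises the question of what can force a splitting when no parallel lines are given in advance.

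In Riemannian geometry the main answer is the rank rigidity theorem of Ballmann \cite{Bal85} and Burns--Spatzier \cite{BS87}, which builds on \cite{BBE85}. The \emph{rank} of a geodesic is the dimension of its space of parallel Jacobi fields. In the form due to Eberlein--Heber \cite{EH90}, the theorem assumes the \emph{duality condition}, that every geodesic is nonwandering modulo isometries. A Hadamard manifold with this property contains a geodesic of rank one, or is a product, or is a symmetric space. A version for Hadamard spaces, also under the duality condition, has just appeared in \cite{RR26}.

On the Lorentzian side there are Cartan--Hadamard theorems, smooth \cite[Section~11.3]{BEE96} and synthetic \cite{EG25}. There is also a timelike ideal boundary, with a rigidity theorem for spaces whose boundaries match those of a product \cite{BCP26}. We know of no earlier rank rigidity theorem. Here we prove one for smooth spacetimes and deduce a splitting theorem which assumes neither parallel lines nor higher rank. We follow the sign convention of \cite{BBCGRR}, so de Sitter space has non-positive timelike curvature. In simplified form, the main result reads as follows.

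\begin{thm}\label{thm:main}
Let $M$ be a geodesically complete spacetime with non-positive timelike curvature. Suppose that the nonwandering set of its timelike geodesic flow has non-empty interior. Then the universal cover of $M$ is isometric to a product $L\times Y$, where $Y$ is a Hadamard manifold of positive dimension, or it carries a parallel null vector field.
\end{thm}

The Riemannian analogue is false, since every geodesic of a closed hyperbolic manifold is nonwandering. The precise statement is Theorem~\ref{thm:splitting}. It combines the next two results.

\begin{thm}\label{thm:rankintro}
Let $X$ be a simply connected, geodesically complete spacetime with non-positive timelike curvature. Suppose that the timelike geodesics in some non-empty open set are nonwandering modulo isometries. Then $X$ contains a timelike geodesic of rank one, or is a non-trivial product, or carries a parallel null vector field.
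\end{thm}

\begin{thm}\label{thm:incomplete}
A spacetime with non-positive timelike curvature which contains a nonwandering timelike geodesic of rank one, for instance a closed one, is timelike geodesically incomplete.
\end{thm}

No causality condition, compactness, analyticity or two-sided curvature bound is assumed, and none of the alternatives in Theorem~\ref{thm:rankintro} can be omitted. Behind that theorem is an identity: the least rank of a timelike geodesic equals the cohomogeneity of the holonomy representation (Theorem~\ref{thm:rank}).

The idea of reducing rank rigidity to holonomy is Ballmann's \cite{Bal85}, and our construction of local flats (Lemma~\ref{lem:localflat}) is modelled on \cite{BBE85}. The proofs in \cite{BS87,EH90} go on to use the sphere at infinity, which is compact and visible from every point. In a spacetime the space of timelike directions is not compact, and horizons may hide a ray from a point. We therefore work with the linear equation satisfied by variations of a flat. Recurrence and convexity split its solutions into orthogonal families, like the root spaces of a symmetric space (Proposition~\ref{pop:rigid}). For related uses of flats and holonomy, see \cite{EO94}.

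For Theorem~\ref{thm:incomplete} we first produce a closed geodesic of rank one. We then show that the geodesics diverging from it keep bounded velocities along the worldline of a second observer, although their velocities relative to that observer blow up in finite proper time. The mechanism resembles the blueshift in Misner space and in Hawking's work on chronology protection \cite{Haw92}.

\section{Preliminaries}\label{s:prelim}

A \emph{spacetime} is a connected, time-oriented, smooth Lorentzian manifold of dimension at least two and signature $(-,+,\dots,+)$. We put
\[
R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}\,,\qquad q(a,b)=\ip{R(a,b)a}{b}\,,
\]
so that the Jacobi equation along a geodesic $\gamma$ is $J''=KJ$, with $KJ=R(\gamma',J)\gamma'$.

\begin{dfn}[Non-positive timelike curvature]
A spacetime has \emph{non-positive timelike curvature} if $q(a,b)\geq0$ whenever $a$ is timelike.
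\end{dfn}

For strongly causal spacetimes this is equivalent to the synthetic upper curvature bound $0$, see \cite{BKOR25}. In terms of the usual quotient formula, it says that timelike planes have sectional curvature $\geq 0$. If $a$ is timelike and $q(a,b)=0$, then $(a,b)$ is a local minimum of $q$, and so
\begin{equation}\label{eq:zero}
R(a,b)a=R(a,b)b=0\,,\qquad \ip{(\nabla_eR)(a,b)a}{b}=0\quad\text{for all }e\,.
\end{equation}

\emph{In Sections~\ref{s:prelim}--\ref{s:rankone}, $X$ is a timelike geodesically complete spacetime with non-positive timelike curvature, and $G$ is any group of isometries preserving the time orientation.}

Let $\pi\colon\cU\to X$ be the bundle of future-directed unit timelike vectors. Its fibres $\cU_p$ are hyperbolic spaces. We write $\gamma_v$ for the geodesic with initial velocity $v\in\cU$ and $\phi_tv=\gamma_v'(t)$ for the geodesic flow. As usual, $T_v\cU$ is the space of Jacobi fields $J$ along $\gamma_v$ with $J'\perp\gamma_v'$. The horizontal and vertical parts of $J$ are $J(0)$ and $J'(0)$.

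\begin{lem}[Jacobi fields]\label{lem:jacobi}
The following hold for Jacobi fields $J$ perpendicular to $\gamma_v$.
\begin{enumerate}[label=(\roman*)]
\item We have $\ip{J'}{J}'=|J'|^2+q(\gamma_v',J)$, and $|J|$ is convex. If $J$ is bounded on $\R$, then it is parallel.
\item If $\|K\|\leq\Lambda$ on an interval $I$ of length $1$, then $\max_I|J'|\leq(2+\Lambda)\max_I|J|$.
\item For $e\in v^\perp$ there is exactly one $J$ with $J(0)=e$ which is bounded on $[0,\infty)$. It is the limit as $t\to\infty$ of the fields with $J(0)=e$ and $J(t)=0$. We call it \emph{stable} and write $J'(0)=-U^+e$. Reversing time gives \emph{unstable} fields, for which we write $J'(0)=U^-e$.
\item The operators $U^\pm$ are symmetric and positive semi-definite. The kernel of $U^++U^-$ consists of the initial values of parallel Jacobi fields.
\end{enumerate}
\end{lem}

\begin{proof}
In a parallel frame of $(\gamma_v')^\perp$, the operator $K$ is a positive semi-definite symmetric matrix. The equation is therefore the same as in a Riemannian manifold of non-positive curvature, where these facts are standard \cite[Chapter~IV]{Bal95}.
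\end{proof}

\begin{dfn}[Rank]
For $v\in\cU$, let $F(v)$ be the space of initial values of parallel Jacobi fields along $\gamma_v$. It contains $v$, so $N(v)=F(v)^\perp$ is spacelike. The \emph{rank} of $v$, or of $\gamma_v$, is $\dim F(v)$. The \emph{timelike rank} of $X$ is the least rank of a vector in $\cU$. We call $v$ \emph{regular} if the rank is constant near $v$.
\end{dfn}

The spaces $F(\phi_tv)$ and $N(\phi_tv)$ are parallel along $\gamma_v$ and invariant under $K$. Denoting by $w(s)$ the parallel extension of $w$, set
\[
Q_t(v)(w)=\int_{-t}^tq(\gamma_v'(s),w(s))\,ds\,.
\]
This is a positive semi-definite quadratic form. Its kernel contains $F(v)$, with equality for large $t$. Hence the rank is upper semi-continuous, and regular vectors form an open dense set. Near a regular vector we have $F=\ker Q_t$ for one fixed $t$, so $F$ is smooth there.

\begin{dfn}[Recurrence]
A vector $v\in\cU$ is \emph{nonwandering modulo $G$} if there are $v_j\to v$, $t_j\to\infty$ and $g_j\in G$ with $g_j\phi_{t_j}v_j\to v$. For trivial $G$ we just say nonwandering. We call $v$ \emph{recurrent} if $g_j^\pm\phi_{t_j^\pm}v\to v$ for some $g_j^\pm\in G$ and some \emph{return times} $t_j^\pm\to\pm\infty$. We denote by $\cO$ the set of regular vectors in the interior of the nonwandering set modulo $G$.
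\end{dfn}

The set $\cO$ is open and invariant under $G$ and the flow. It is non-empty as soon as the nonwandering set has interior. By Baire's theorem, recurrent vectors are dense in $\cO$.

We measure tensors attached to $v\in\cU$ with the positive definite product $\ip{\cdot}{\cdot}+2\ip{\cdot}{v}\ip{\cdot}{v}$, which is $G$-invariant and parallel along $\gamma_v$. Thus \emph{every continuous $G$-invariant tensor field on $\cO$ is bounded along the return times of a recurrent $v\in\cO$.} For such a $v$ there are also $\delta>0$ and $t_j\to\infty$ with
\begin{equation}\label{eq:balls}
\overline B(\phi_{-t_j}v,\delta)\subseteq\cO\quad\text{for all }j\,,
\end{equation}
where the balls are taken in the fibres of $\cU$.

\begin{lem}[Decay of stable fields]\label{lem:decay}
Let $v\in\cO$ be recurrent and let $J$ be a stable $N$-valued Jacobi field along $\gamma_v$. Then $J(t)\to0$ as $t\to\infty$, and $J'(t_j^+)\to0$. The time-reversed statement holds for unstable fields.
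\end{lem}

\begin{proof}
The function $|J|$ decreases to some $c\geq0$. By Lemma~\ref{lem:jacobi}(ii), the fields $g_j^+J(t_j^++\cdot)$ have bounded initial data. A subsequence converges to an $N$-valued Jacobi field along $\gamma_v$ of constant length $c$. This field is parallel, hence zero. So $c=0$, and Lemma~\ref{lem:jacobi}(ii) gives the claim about $J'$.
\end{proof}

We next introduce polar coordinates about a point $p\in X$. The map $(u,r)\mapsto\gamma_u(r)$ is a local diffeomorphism from $\cU_p\times(0,\infty)$ to $X$. It pulls the metric back to $-dr^2+h_r$, where $h_r(\xi,\xi)=|J(r)|^2\geq r^2|\xi|^2$ and $J$ is the Jacobi field with $J(0)=0$, $J'(0)=\xi$. We call $Z=\phi_ru$ the \emph{radial field}.

Let $\sigma(s)=\gamma_{u(s)}(r(s))$ be a unit speed timelike geodesic of either time orientation, and let $J$ correspond to $\xi=\dot u(s)$. Then $\dot\sigma=\dot rZ+J(r)$ and $\nabla_{\dot\sigma}Z=J'(r)$. If $\theta\geq0$ is the hyperbolic angle between $\pm\dot\sigma$ and $Z$, it follows that
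\begin{equation}\label{eq:polar}
|\dot r|=\cosh\theta\,,\qquad r|\dot u|\leq|J(r)|=\sinh\theta\,,\qquad \ddot r=-\ip{J'(r)}{J(r)}\leq0\,.
\end{equation}

\begin{lem}[Propagation of $\cO$]\label{lem:propagate}
Let $v\in\cO$ be recurrent and let $\sigma$ be a future- or past-directed broken timelike geodesic segment starting at $\pi v$. Then $v$ extends to a continuous vector field along $\sigma$ with values in $\cO$.
\end{lem}

\begin{proof}
By time symmetry, let $\sigma$ be future-directed, of length $\ell$. Let $\Theta$ be the sum of the angles at its breaks and the angle between $\dot\sigma(0)$ and $v$. With $t_j$ as in \eqref{eq:balls}, lift $\sigma$ to polar coordinates about $\gamma_v(-t_j)$, starting at $(\phi_{-t_j}v,t_j)$. By \eqref{eq:polar}, $\theta$ does not increase on smooth pieces, so $\theta\leq\Theta$. Hence $t_j\leq r\leq t_j+\ell\cosh\Theta$, and $u$ moves by at most $\ell\sinh\Theta/t_j$. The lift stays in a compact set and therefore exists on the whole domain of $\sigma$. For large $j$, the vector $u$ stays in the ball \eqref{eq:balls}, and the radial field is the required extension.
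\end{proof}

\begin{lem}[Chronology modulo $G$]\label{lem:vicious}
If $\cO\neq\emptyset$, then for all $x,y\in X$ there is $g\in G$ with $x\ll gy$.
\end{lem}

\begin{proof}
Let $x\in\pi\cO$ and $x\ll y$. Some recurrent $v\in\cO$ satisfies $\pi v\ll y$, so $y\in\pi\cO$ by Lemma~\ref{lem:propagate}. The same holds if $y\ll x$. As $X$ is connected, $\pi\cO=X$.

Write $x\prec y$ if $x\ll gy$ for some $g\in G$. This relation is open and transitive. It is also reflexive: if $x=\pi v$, $v_j\to v$ and $g_j\phi_{t_j}v_j\to v$, then
\[
x\ll\gamma_{v_j}(1)\ll\gamma_{v_j}(t_j-1)\ll g_j^{-1}x
\]
for large $j$. So $x\prec y\prec x$ is an equivalence relation with open classes, and there is only one class.
\end{proof}

\section{Rigidity of flats}

In this section we show that the spaces $F(v)$, $v\in\cO$, are tangent to flats, and we determine how these flats vary.

\begin{lem}[Local flats]\label{lem:localflat}
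For $v\in\cO$, the geodesic $\gamma_v$ lies in an immersed, flat, totally geodesic submanifold $P$ such that $F(u)=T_{\pi u}P$ for all $u\in\cU$ tangent to $P$ and close to $v$.
\end{lem}

\begin{proof}
The parallel Jacobi fields form a subbundle $\cF\subseteq T\cO$, the horizontal lift of $F$. It is invariant under $G$ and the flow, and so is its Frobenius tensor $\Lambda^2\cF\to T\cO/\cF$. We claim that this tensor vanishes. It suffices to check this at a recurrent vector $v$.

Represent its value on $w_1,w_2\in F(v)$ by a Jacobi field $J$. The $N$-component of $J$ is bounded at the return times. By convexity it is bounded on $\R$, hence parallel, hence zero. The vertical part of a bracket of horizontal fields is given by the curvature, so $J'(0)=-R(w_1,w_2)v$. The trilinear form $\ip{R(v,a)b}{e}$ on $F(v)$ is alternating by \eqref{eq:zero}, and so it vanishes by the first Bianchi identity. Thus the $F$-component of $J'(0)$ is zero too. Therefore $J\in\cF$, as claimed.

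The leaf of $\cF$ through any $v\in\cO$ projects to an immersed submanifold $P\supseteq\gamma_v(\R)$. It defines a unit field $T$ which is parallel along $P$ and satisfies $TP=F(T)$. Given a curve $\sigma$ in $P$, consider $\Phi(s,t)=\gamma_{T(\sigma(s))}(t)$. Then $\partial_t\Phi=T$, and $W=\partial_s\Phi$ is a parallel Jacobi field along each $t$-line. By \eqref{eq:zero},
\[
\nabla_t\nabla_sW=R(T,W)W=0\,.
\]
Differentiating $R(T,W)W=0$ in $t$ gives $(\nabla_TR)(T,W)W=0$. The second Bianchi identity and \eqref{eq:zero} now yield, for every $e$,
\[
\ip{(\nabla_WR)(T,W)T}{e}=\ip{(\nabla_TR)(T,W)W}{e}+\ip{(\nabla_eR)(T,W)T}{W}=0\,.
\]
Differentiating $R(T,W)T=0$ in $s$, we obtain $R(T,\nabla_sW)T=0$. So $\nabla_sW$ is a parallel Jacobi field and is tangent to $P$. This shows that $P$ is totally geodesic.

Choose $t$ such that $F=\ker Q_t$ near $v$. If $u$ is tangent to $P$ and close to $v$, then $\gamma_u([-t,t])\subseteq P$. Hence $Q_t(u)$ has no mixed terms between $TP$ and $TP^\perp$. By continuity it is positive definite on $TP^\perp$. Thus $F(u)\subseteq T_{\pi u}P$, and the dimensions agree. In particular $R(u,a)u=0$ for all $a\in T_{\pi v}P$ and an open set of $u\in T_{\pi v}P$, so the curvature of $P$ vanishes at $\pi v$. The same argument applies at every point of the leaf.
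\end{proof}

Let $v(\varepsilon)$ be a curve in $\cO$ through $v$ whose velocity has horizontal part $\xi\in N(v)$ and vertical part $\eta\in N(v)$. Extend $w\in F(v)$ to a field $w(\varepsilon)\in F(v(\varepsilon))$. The $N$-component of its derivative does not depend on the extension, so we can write
\begin{equation}\label{eq:SD}
(\nabla_\varepsilon w)^N=D(w)\xi+S(w)\eta\,.
\end{equation}
This defines smooth $G$-invariant tensor fields $D,S\colon F\to\operatorname{End}N$ on $\cO$, with $D(v)=0$ and $S(v)=\mathrm{id}$.

\begin{lem}[Complete flats and their variations]\label{lem:variation}
Let $v\in\cO$ be recurrent. Then $f=\exp|_{F(v)}$ is defined on all of $F(v)$ and is a totally geodesic isometric immersion. Each $N$-valued Jacobi field along $\gamma_v$ extends uniquely to a normal field $J$ along $f$ such that, for all constant vectors $a,b,w\in F(v)$,
\begin{align}
\nabla_a\nabla_bJ&=R(a,J)b&&\text{on }F(v)\,,\label{eq:hess}\\
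\nabla_wJ&=S(w)J'+D(w)J&&\text{along }\gamma_v\,.\label{eq:first}
\end{align}
\end{lem}

\begin{proof}
Suppose first that $B(u,\delta)\subseteq\cO$. In the connected set $B(u,\delta)\cap F(u)$, the condition $F(u')=F(u)$ is closed by continuity and open by Lemma~\ref{lem:localflat}. So it holds throughout. Near each ray of the open cone over this set, $\exp|_{F(u)}$ is the exponential map of a flat, totally geodesic submanifold. It is therefore a totally geodesic isometric immersion on the whole cone.

Apply this to the vectors $\phi_{-t_j}v$ in \eqref{eq:balls}, identifying $F(\phi_{-t_j}v)$ with $F(v)$ by parallel transport. We get totally geodesic isometric immersions of the convex cones $C_j\subseteq F(v)$ with vertex $-t_jv$, axis $v$ and hyperbolic aperture $\delta$. They agree with $\exp$ to first order at the origin, and hence on all of $C_j$. The cones $C_j$ exhaust $F(v)$, which proves the first assertion.

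Now choose a curve $v(\varepsilon)$ tangent to the given Jacobi field, and a smooth family of linear isometries $I_\varepsilon\colon F(v)\to F(v(\varepsilon))$ with $I_0=\mathrm{id}$ and $I_\varepsilon v=v(\varepsilon)$. For fixed $j$, the inclusion \eqref{eq:balls} persists for small $\varepsilon$. So $f_\varepsilon=\exp\circ I_\varepsilon$ satisfies $\nabla_a\partial_bf_\varepsilon=0$ on $C_j$. Differentiating in $\varepsilon$ shows that the variation field solves \eqref{eq:hess} on every $C_j$. As $f$ is flat and totally geodesic, $R(a,\cdot)b$ kills tangent vectors and preserves normal ones. Thus the normal part $J$ of the variation field solves \eqref{eq:hess} as well.

Equation \eqref{eq:first} is \eqref{eq:SD} for the field $\partial_wf_\varepsilon(tv)\in F(\phi_tv(\varepsilon))$. Uniqueness holds because a solution of \eqref{eq:hess} is determined by $J$ and $\nabla J$ at the origin.
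\end{proof}

\begin{pop}[Rigidity of flats]\label{pop:rigid}
For all $v\in\cO$ and $w\in F(v)$ we have $D(w)=0$ and $R(v,w)=0$.
\end{pop}

\begin{proof}
By continuity we may assume that $v$ is recurrent, and we may assume $w\notin\R v$. Let $V$ be the vector space of the fields given by Lemma~\ref{lem:variation}, restricted to the plane $\{tv+sw\}$. We use $(t,s)$ as coordinates, so $\gamma_v$ is the line $s=0$. Along it we write $J(t)=J(t,0)$, and $S_t,D_t$ for $S(w),D(w)$.

\underline{Step 1:} \emph{$S_t$ is diagonalizable over $\R$, and its characteristic polynomial does not depend on $t$.}

For $J_1,J_2\in V$ and a constant vector $a$, put
\[
\omega_a(J_1,J_2)=\ip{\nabla_aJ_1}{J_2}-\ip{J_1}{\nabla_aJ_2}\,.
\]
By \eqref{eq:hess}, $\partial_a\omega_a=0$ for all $a$. Polarizing gives $\partial_t\omega_w=-\partial_s\omega_v$, and so $\partial_t^2\omega_w=0$. Along $\gamma_v$, the form $\omega_v$ is thus constant and $\omega_w$ is affine in $t$. Moreover, $\omega_v$ is non-degenerate.

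Define $A_t\in\operatorname{End}V$ by $\omega_w=\omega_v(A_t\,\cdot\,,\cdot)$ at $(t,0)$. It is affine in $t$. By \eqref{eq:first}, in the coordinates $(J(t),J'(t))$ on $V$ it has the matrix
\[
\begin{pmatrix}S_t^{\mathsf T}&0\\ D_t-D_t^{\mathsf T}&S_t\end{pmatrix}.
\]
Hence $\det(S_t-\lambda)^2=\det(A_t-\lambda)$ is a polynomial in $t$ for each $\lambda$. It is bounded at the return times, so it is constant.

If $J_1$ and $J_2$ are stable along $\gamma_v$, then $\omega_w(J_1,J_2)$ tends to $0$ along the positive return times, by Lemma~\ref{lem:decay} and \eqref{eq:first}. Being affine, it vanishes along $\gamma_v$. This says that $D_t-S_tU^+$ is symmetric on $N(\phi_tv)$. Likewise $D_t+S_tU^-$ is symmetric, and therefore so is $S_t(U^++U^-)$. Since $U^++U^-$ is positive definite on $N$, the operator $S_t$ is similar to a symmetric one.

Denote its eigenspaces by $E_\lambda(t)$ and their dimensions by $m_\lambda$. Put
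\[
z_\lambda=w-\lambda v\,,\qquad V_\lambda=\{J\in V:\nabla_{z_\lambda}J=0\text{ on the whole plane}\}\,.
\]

\underline{Step 2:} \emph{If $J(t)=0$ and $J'(t)\in E_\lambda(t)$ for some $t$, then $J\in V_\lambda$. Furthermore, $V_\lambda$ contains an $m_\lambda$-dimensional space $V^+_\lambda$ of fields that are stable along $\gamma_v$.}

Let $a$ be any vector in the plane, possibly spacelike, and let $e$ be normal to the flat. For small $\varepsilon$ the vector $v+\varepsilon e$ is timelike. As $R(a,v)a=0$, we get
\[
0\leq q(v+\varepsilon e,a)=\varepsilon^2q(a,e)\,.
\]
By \eqref{eq:hess} it follows that
\begin{equation}\label{eq:convex}
\partial_a^2|J|^2\geq2|\nabla_aJ|^2\,,
\end{equation}
so $|J|^2$ is convex on the whole plane for every $J\in V$.

If $J(t)=0$ and $J'(t)\in E_\lambda(t)$, then $\nabla_{z_\lambda}J=0$ at $(t,0)$ by \eqref{eq:first}. By \eqref{eq:hess}, $J$ vanishes on the line through this point in direction $z_\lambda$. A convex function on $\R^2$ which is constant on a line is constant on all parallel lines. So \eqref{eq:convex} gives $J\in V_\lambda$.

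For each $t>0$ these fields form an $m_\lambda$-dimensional subspace of $V_\lambda$, on which evaluation at the origin is injective. Choose bases that are orthonormal at the origin and let $t\to\infty$ along a subsequence. By Lemma~\ref{lem:jacobi}(iii), the limits span the required space $V_\lambda^+$.

\underline{Step 3:} \emph{The spaces $E_\lambda(t)$ are mutually orthogonal, and $E_\lambda(t)=\{J(t):J\in V_\lambda^+\}$.}

Let $J_1\in V_\lambda^+$ and $J_2\in V_\mu$ with $\mu\neq\lambda$, and consider any line in direction $z_\mu$. Along it $J_2$ is parallel and $R(z_\mu,J_2)z_\mu=0$. Hence $|J_2|$ is constant and $\ip{J_1}{J_2}$ is affine on this line. On the other hand, $|J_1(t,s)|=|J_1(t+\lambda s,0)|$, and $t+\lambda s\to\infty$ at one end of the line. By Lemma~\ref{lem:decay} the affine function tends to $0$ at that end. Therefore
\begin{equation}\label{eq:orth}
\ip{J_1}{J_2}=0\quad\text{on the whole plane.}
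\end{equation}

A non-zero stable field has no zeros, so $\widetilde E_\lambda(t)=\{J(t):J\in V^+_\lambda\}$ has dimension $m_\lambda$. By \eqref{eq:orth}, these spaces form an orthogonal decomposition of $N(\phi_tv)$. Now take $J_2$ with $J_2(t)=0$ and $J_2'(t)\in E_\mu(t)$, and differentiate \eqref{eq:orth}. This gives $E_\mu(t)\perp\widetilde E_\lambda(t)$ for all $\lambda\neq\mu$. Hence $E_\mu(t)=\widetilde E_\mu(t)$.

\underline{Step 4:} \emph{Conclusion.}

Let $J_1\in V^+_\lambda$ and $J_2\in V^+_\mu$ with $\lambda\neq\mu$. The numbers $\ip{J_1'}{J_2}$ and $\ip{J_1}{J_2'}$ have sum zero by \eqref{eq:orth}, and they are equal because $U^+$ is symmetric. So both vanish, and $J_2'(t)\in E_\mu(t)$. Then \eqref{eq:first} reads
\[
\mu J_2'=\nabla_wJ_2=\mu J_2'+D_tJ_2\,.
\]
By Step 3, this proves $D_t=0$.

We have also seen that $E_\mu$ has a frame of Jacobi fields whose derivatives lie in $E_\mu$. So $E_\mu$ is parallel along $\gamma_v$ and invariant under $K$. Consequently $S_t$ is symmetric, is parallel and commutes with $K$. Define $B\in\operatorname{End}N$ by $Be=R(v,e)w$. Along $\gamma_v$ we have
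\[
BJ=\nabla_v\nabla_wJ=(S_tJ')'=S_tKJ
\]
for all $J\in V$, so $B$ is symmetric. For $e,e'\in N$, the first Bianchi identity gives
\[
\ip{R(v,w)e}{e'}=\ip{Be}{e'}-\ip{e}{Be'}=0\,.
\]
Finally, the skew-adjoint map $R(v,w)$ vanishes on $F(v)$ by Lemma~\ref{lem:localflat}. Hence $R(v,w)=0$.
\end{proof}

\section{Rank and holonomy}

Proposition~\ref{pop:rigid} controls parallel transport only as long as the transported vector stays in $\cO$. We now remove this restriction.

\begin{lem}[$F$ is parallel and fibrewise analytic]\label{lem:analytic}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $u(s)\in\cO$ is parallel along a curve, then so is $F(u(s))$.
\item For $u\in\cO$ and all $a,b\in T_{\pi u}X$ we have $R(a,b)u\perp F(u)$.
\item For every $p\in X$, the restriction of $F$ to $\cO\cap\cU_p$ is real analytic.
\end{enumerate}
\end{lem}

\begin{proof}
The horizontal derivative of $F$ vanishes in directions belonging to $F$ by Lemma~\ref{lem:localflat}. It vanishes in directions belonging to $N$ because $D=0$. This proves (i). For (ii), note that $\ip{R(a,b)u}{w}=\ip{R(u,w)a}{b}=0$ if $w\in F(u)$.

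For (iii), let $v\in\cO\cap\cU_p$ and choose $t$ with $F(v)=\ker Q_t(v)$. Let $\mathfrak k$ be the span of all operators $R(a,b)$ at points of $\gamma_v|_{[-t,t]}$, transported to $p$ along this segment. If $u\in\cU_p$ is close to $v$, its parallel extension along the segment stays in $\cO$. So $\mathfrak ku\subseteq N(u)$ by (i) and (ii). Any $w\perp\mathfrak kv$ satisfies $Q_t(v)(w)=0$, which shows that $\mathfrak kv=N(v)$. By lower semi-continuity of $\dim\mathfrak ku$, we get $F(u)=(\mathfrak ku)^\perp$ for all $u\in\cU_p$ near $v$. The right-hand side is a rational function of $u$.
\end{proof}

Let $\hol_p\subseteq\mathfrak{so}(T_pX)$ denote the holonomy algebra. By the Ambrose--Singer theorem \cite{AS53}, it is spanned by the curvature operators $R(a,b)$ at all points of $X$, transported to $p$ along arbitrary piecewise smooth curves.

\begin{lem}[The future generates the holonomy]\label{lem:future}
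If $\cO\neq\emptyset$, then in this description of $\hol_p$ it suffices to use future-directed broken timelike geodesics starting at $p$.
\end{lem}

\begin{proof}
Let $\hol_p^+\subseteq\hol_p$ be the span obtained from these curves, the constant one included. Transport backwards along such a curve from $p$ to $x$ maps $\hol_x^+$ into $\hol_p^+$. So $\dim\hol^+$ does not increase towards the future. It is $G$-invariant, hence constant by Lemma~\ref{lem:vicious}. Thus $\hol^+$ is invariant under transport along all timelike geodesics. In particular it is a smooth bundle, since locally it arises by radial transport from a point in the past. Its sections are preserved by $\nabla_a$ for timelike $a$, and so for all $a$. A parallel bundle containing all curvature operators contains $\hol$.
\end{proof}

\begin{thm}[Rank equals cohomogeneity of the holonomy]\label{thm:rank}
Suppose that $\cO\neq\emptyset$. Then
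\[
F(v)=(\hol_{\pi v}\,v)^\perp\qquad\text{for all }v\in\cO\,.
\]
The rank of every $v\in\cO$ equals the timelike rank of $X$, and this is the least codimension of an orbit of the restricted holonomy group in a tangent space.
\end{thm}

\begin{proof}
Let $v\in\cU$ be arbitrary. If $w\perp\hol v$, then $q(\gamma_v'(s),w(s))=0$ for all $s$. So $(\hol v)^\perp\subseteq F(v)$ always holds.

For the converse, define for $u\in\cO\cap\cU_x$
\[
\mathfrak g(u)=\{A\in\mathfrak{so}(T_xX):Au'\perp F(u')\text{ for all }u'\in\cU_x\text{ near }u\}\,.
\]
By the three parts of Lemma~\ref{lem:analytic}, this space is preserved by parallel transport within $\cO$, contains the curvature operators at $x$, and is locally constant on $\cO\cap\cU_x$.

It follows that $\mathfrak g(Z(s))$ is parallel for \emph{every} continuous $\cO$-valued field $Z$ along a piecewise smooth curve $\sigma$. Indeed, for $s$ near $s_0$, transport $Z(s)$ back to a vector $u$ at $\sigma(s_0)$. This transport stays in $\cO$, and $u$ is close to $Z(s_0)$. It therefore carries $\mathfrak g(Z(s))$ to $\mathfrak g(u)=\mathfrak g(Z(s_0))$.

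Let $v\in\cO$ be recurrent. Lemma~\ref{lem:propagate} provides such a field $Z$, starting at $v$, along each future-directed broken timelike geodesic from $\pi v$. By Lemma~\ref{lem:future} we get $\hol_{\pi v}\subseteq\mathfrak g(v)$, and so $\hol v\perp F(v)$. By continuity this holds for all $v\in\cO$.

Finally, $\dim(\hol u)^\perp$ attains its minimum on an open dense subset of each fibre of $\cU$, and this minimum is the least codimension of an orbit. Since $\cO$ is open and the rank is locally constant on it, the remaining assertions follow.
\end{proof}

\section{Geodesics of rank one}\label{s:rankone}

In this section $G$ is trivial. We show that the completeness of $X$ excludes nonwandering vectors of rank one.

Let $I$ be a compact interval containing $0$. Suppose that $\int_Iq(\gamma_v',e)>0$ for every non-zero perpendicular parallel field $e$ along $\gamma_v$. Then there is $c>0$ such that
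\begin{equation}\label{eq:index}
\int_I\bigl(|J'|^2+q(\gamma_u',J)\bigr)\,dt\geq c\,|J(0)|^2
\end{equation}
for all $u$ near $v$ and all perpendicular Jacobi fields $J$ along $\gamma_u$. Indeed, the left-hand side is a quadratic form in $(J(0),J'(0))$ which depends continuously on $u$ and is positive definite for $u=v$.

The next lemma is an analogue of the Riemannian closing lemma, cf.\ \cite{BBE85}. We find the closed geodesic by maximizing the length of loops, as in \cite{Gal84}.

\begin{lem}[Closing lemma]\label{lem:closing}
If some vector of rank one is nonwandering, then some vector of rank one is periodic under the geodesic flow.
\end{lem}

\begin{proof}
Let $v$ be such a vector. After moving it backwards along its orbit, we may assume that \eqref{eq:index} holds with $I=[0,t_0]$, $t_0\geq1$, on a compact neighbourhood $\cK$ of $v$ consisting of vectors of rank one. Put $p=\pi v$, and choose $v_j\to v$ and $t_j\to\infty$ with $\phi_{t_j}v_j\to v$. Fix auxiliary Riemannian metrics on $X$ and $\cU$.

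The map $(u,\ell)\mapsto(\pi u,\gamma_u(\ell))$ is a local diffeomorphism from $\cU\times(0,\infty)$ to $X\times X$. Consider a lift of a curve in $X\times X$. As long as $u,\phi_\ell u\in\cK$ and $\ell\geq1$, the speeds of $\ell$, $u$ and $\phi_\ell u$ are at most $C$ times the speed of the curve, with $C$ independent of $\ell$. For $\ell$ this is the first variation formula. For the other two, let $J$ be the perpendicular part of the variation field. The covariant derivatives of $u$ and $\phi_\ell u$ are $J'(0)$ and $J'(\ell)$. Since $|J|\leq\max\{|J(0)|,|J(\ell)|\}$ on $[0,\ell]$, they are controlled by Lemma~\ref{lem:jacobi}(ii).

Hence there is a coordinate ball $W$ about $p$ with the following property for all large $j$. Every straight segment in $W\times W$ issuing from $(\pi v_j,\gamma_{v_j}(t_j))$ has a lift starting at $(v_j,t_j)$, along which $u,\phi_\ell u\in\cK$ and $\ell\geq t_0$. These lifts define a smooth right inverse on $W\times W$. On the diagonal it assigns to each $x\in W$ a timelike geodesic loop at $x$, of length $d_j(x)$. The speed bound also shows that the initial and final velocities of the loop at $p$ tend to $v$. So the differential of $d_j$ at $p$ tends to $0$.

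Let $\Sigma\subseteq W$ be the spacelike hypersurface obtained by exponentiating a small closed ball about $0$ in $v^\perp$. For $e$ in this ball, the second variation formula and \eqref{eq:index} give
\[
\frac{d^2}{ds^2}\,d_j(\exp_p se)=-\int_0^\ell\bigl(|J'|^2+q(\gamma_u',J)\bigr)\,dt\leq-c\,|J(0)|^2\leq-c\,|e|^2\,.
\]
The last step holds because projecting a spacelike vector to $u^\perp$ does not shorten it. So $d_j<d_j(p)$ on $\partial\Sigma$ for large $j$, and $d_j|_\Sigma$ has an interior maximum $x$. By the first variation formula, the initial and final velocities of the loop at $x$ have the same projection to $T_x\Sigma$. Both lie in $\cU_x$, so they coincide.
\end{proof}

\begin{pop}[Closed timelike geodesics have higher rank]\label{pop:closed}
No vector of rank one is periodic under the geodesic flow.
\end{pop}

\begin{proof}
Suppose that $v$ has rank one and $\phi_\ell v=v$ with $\ell>0$. We use polar coordinates about $p=\pi v$. By periodicity, there are $t_0\geq1$, $c>0$ and a compact neighbourhood $\cK$ of the orbit of $v$ on which \eqref{eq:index} holds with $I=[-t_0,0]$. Let $J$ be a perpendicular Jacobi field along $\gamma_u$ with $J(0)=0$. By Lemma~\ref{lem:jacobi}(i) and (ii), there is a constant $C$ such that
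\begin{equation}\label{eq:expand}
|J|'(t)\geq c\,|J(t)|\quad\text{and}\quad|J'(t)|\leq C|J(t)|\qquad\text{if }t\geq t_0,\ \phi_tu\in\cK\,.
\end{equation}

Let $\rho(u,t)$ be the distance from $v$ to $u$ in the complete metric $h_t$ on $\cU_p$. It is continuous, and non-decreasing in $t$. By the second inequality in \eqref{eq:expand}, the speed of $\phi_tu$ along a curve in $\cU_p$ is bounded by a constant times the $h_t$-speed of the curve, as long as $t\geq t_0$ and $\phi_tu\in\cK$. So there is $\delta>0$ such that
\begin{equation}\label{eq:tube}
\phi_tu\in\cK\qquad\text{if }t\geq t_0,\ \rho(u,t)\leq2\delta\,.
\end{equation}
Integrating the first inequality in \eqref{eq:expand} along an $h_t$-shortest curve from $v$ to $u$ gives
\begin{equation}\label{eq:contract}
\rho(u,t')\leq e^{-c(t-t')}\rho(u,t)\qquad\text{if }t_0\leq t'\leq t,\ \rho(u,t)\leq2\delta\,.
\end{equation}

Fix $t_1>0$ with $c\delta(1+ct_1)>1$. Let $\sigma\colon[0,\infty)\to X$ be a past-directed unit speed timelike geodesic from $p$ such that $-\dot\sigma(0)$ makes an angle $\theta_0>0$ with $v$. For a large integer $j$, lift $\sigma$ to a curve $(u(s),r(s))$ starting at $(v,j\ell)$. Let $[0,s_j)$ be the maximal interval on which the lift exists and $r>t_0+t_1$. We use the notation of \eqref{eq:polar}.

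We claim that $\psi=\rho(u,r-t_1)$ satisfies $\psi\leq\delta$ on $[0,s_j)$. Consider a parameter at which $\delta\leq\psi\leq2\delta$. By \eqref{eq:tube}, \eqref{eq:expand} and convexity of $|J|$,
\[
|\dot r|\geq|J(r)|\geq(1+ct_1)\,|J(r-t_1)|\,.
\]
The motion of $u$ increases $\psi$ at rate at most $|J(r-t_1)|$. By \eqref{eq:contract}, the decrease of $r$ lowers $\psi$ at rate at least $c\psi|\dot r|$. The upper right Dini derivative of $\psi$ is therefore at most
\[
|J(r-t_1)|-c\delta|\dot r|\leq\Bigl(\frac1{1+ct_1}-c\delta\Bigr)|\dot r|<0\,.
\]
Since $\psi(0)=0$, the claim follows. In particular, $\phi_{r-t_1}u\in\cK$ on $[0,s_j)$. This has two incompatible consequences.

First, \eqref{eq:expand} and convexity give
\[
|J(r)|\leq|J(r-t_1)|+t_1|J|'(r)\leq(c^{-1}+t_1)\,|J|'(r)\,.
\]
Put $\kappa=(c^{-1}+t_1)^{-1}$. Then \eqref{eq:polar} yields $\ddot r\leq-\kappa\sinh^2\theta$. Since $\dot r=-\cosh\theta$, this means $\dot\theta\geq\kappa\sinh\theta$. Hence, for every $j$,
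\[
s_j\leq s_*:=\int_{\theta_0}^\infty\frac{d\theta}{\kappa\sinh\theta}<\infty\,.
\]

Second, the radial field $Z=\phi_ru$ stays in the compact set $\phi_{t_1}\cK$. The set $\dot\sigma([0,s_*])$ is compact as well, because $\sigma$ is complete. So $|\dot r|=\ip{\dot\sigma}{Z}\leq\Lambda$ on $[0,s_j)$, with $\Lambda$ independent of $j$. Choose $j$ with $j\ell-\Lambda s_*>t_0+t_1$. As $\rho(u,t_0)\leq\delta$, the lift then stays in a compact subset of $\cU_p\times(t_0+t_1,\infty)$. It therefore extends beyond $s_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incomplete}]
If the spacetime were timelike geodesically complete, Lemma~\ref{lem:closing} would contradict Proposition~\ref{pop:closed}.
\end{proof}

\section{Splitting theorem}

We use two classical results on holonomy.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} If the holonomy group of a simply connected, geodesically complete semi-Riemannian manifold preserves a non-degenerate subspace, then the manifold splits isometrically along this subspace and its orthogonal complement \cite{Wu64}.
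\item\label{H2} Let a connected Lie subgroup of $\mathrm{SO}_0(1,n)$, $n\geq1$, preserve no proper non-zero non-degenerate subspace. Then it acts transitively on the future unit hyperboloid or fixes a null vector \cite{BI93,DO01}. See also \cite[Sections~4 and~5]{Gal06}.
\end{enumerate}

\begin{thm}[Rank rigidity and splitting for non-positive timelike curvature]\label{thm:splitting}
Let $X$ be a simply connected, geodesically complete spacetime with non-positive timelike curvature. Let $G$ be a group of isometries preserving the time orientation, and suppose that the set of vectors in $\cU$ which are nonwandering modulo $G$ has non-empty interior. Then $X$ is isometric to $L\times Y$, where $Y$ is a Hadamard manifold or a point, and one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $L=(\R,-dt^2)$, so that $X=\prescript{-}{}{\R}\times Y$;
\item $L$ carries a parallel null vector field;
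\item $L$ is a spacetime of timelike rank one.
\end{enumerate}
If $G$ acts freely and properly discontinuously, then every timelike geodesic of $X$ has rank at least two. In particular, $Y$ is then not a point in case (iii).
\end{thm}

\begin{proof}
By repeated use of \ref{H1}, write $X=L\times Y$, where $Y$ is Riemannian and the holonomy group of $L$ preserves no proper non-zero non-degenerate subspace. Both factors are complete and simply connected. Given $a,b\in T_yY$, choose $e\in TL$ such that $e+a$ is timelike. Then $q(a,b)=q(e+a,b)\geq0$, so $Y$ has non-positive sectional curvature.

If $\dim L=1$, we are in case (i). If the holonomy group of $L$ fixes a null vector, we are in case (ii). Otherwise it is transitive on future unit timelike vectors, by \ref{H2}. Take $v=(v_L,v_Y)\in\cO$ and note that $v_L$ is timelike. The holonomy algebra of $X$ contains that of $L$, so $\hol v\supseteq v_L^\perp\cap TL$. Theorem~\ref{thm:rank} gives $F(v)\cap TL=\R v_L$. Every parallel Jacobi field along the projection of $\gamma_v$ to $L$ defines one along $\gamma_v$. Hence this projection has rank one, and (iii) holds.

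Now let $G$ act freely and properly discontinuously. The vectors in $\cO$ project to nonwandering vectors of the complete spacetime $X/G$. By Theorem~\ref{thm:incomplete} they have rank at least two. By Theorem~\ref{thm:rank}, no timelike geodesic of $X$ has smaller rank.
\end{proof}

Theorem~\ref{thm:rankintro} is the case in which $G$ consists of all isometries preserving the time orientation. Theorem~\ref{thm:main} is the case in which $G$ is the deck group of the universal cover. For compact spacetimes we obtain a dichotomy with no recurrence assumption.

\begin{cor}[Splitting or unbounded blueshift]
Let $M$ be a compact, geodesically complete spacetime with non-positive timelike curvature. Suppose that its universal cover is not a non-trivial product and has no parallel null vector field. Then for a dense set of $v\in\cU$, the length of $\gamma_v'(t)$ in any Riemannian metric on $M$ tends to infinity as $t\to\pm\infty$.
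\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, every non-empty open subset of $\cU$ contains a non-empty open set $W$ such that the sets $\phi_{kt_0}W$, $k\in\mathbb Z$, are pairwise disjoint for some $t_0>0$. The Liouville measure $\mu$ is invariant and finite on compact sets. For compact $\cK\subseteq\cU$, put $\cK'=\bigcup_{|t|\leq t_0}\phi_t\cK$. Then
\[
\sum_k\mu(W\cap\phi_{-kt_0}\cK')\leq\mu(\cK')<\infty\,.
\]
By the Borel--Cantelli lemma, almost every $v\in W$ satisfies $\phi_tv\notin\cK$ for large $|t|$. It remains to exhaust $\cU$ by countably many compact sets.
\end{proof}

\begin{rem}[On the assumptions and alternatives]\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $M$ be the product of a timelike circle and a closed Riemannian manifold of non-positive curvature. Then $\cU$ is exhausted by compact invariant sets, so all vectors are nonwandering. This realises case (i) of Theorem~\ref{thm:splitting}.
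\item In a Lorentzian symmetric space, every geodesic is recurrent modulo transvections. De Sitter space has timelike rank one, so case (iii) occurs, and the last part of Theorem~\ref{thm:splitting} needs its assumption on $G$. The Cahen--Wallach metric $2\,du\,dv+|x|^2du^2+|dx|^2$ has $q(a,b)=|du(a)dx(b)-du(b)dx(a)|^2$. It has timelike rank two and is not a product, so case (ii) cannot be omitted.
\item The metric $-dt^2+e^{2t}dx^2+e^{-2t}dy^2$ has $q(a,b)>0$ for all linearly independent $a,b$. It descends to the mapping torus of a hyperbolic toral automorphism, where the $t$-axis becomes a closed geodesic of rank one. So the hypothesis of Theorem~\ref{thm:incomplete} can be met, even by compact spacetimes.
\item Theorem~\ref{thm:main} fails for the opposite curvature sign. All timelike geodesics of the anti-de Sitter spacetime $\mathrm{PSL}(2,\R)$ are closed, and its holonomy is irreducible.
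\end{enumerate}
\end{rem}

\begin{rem}[Open questions]
Since $\cU$ has infinite volume, Poincar\'e recurrence does not apply to compact spacetimes. We do not know whether compactness can replace the recurrence assumption in Theorem~\ref{thm:main}. Nor do we know whether $L$ must have constant curvature in case (iii) of Theorem~\ref{thm:splitting}. Finally, our proofs use the smoothness of the metric, and the corresponding statements for Lorentzian length spaces are not addressed here.
\end{rem}

\end{document}
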